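\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\lhor}{\ell_{\mathrm{hor}}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[General type for the odd minimal strata]{A short proof that the odd minimal strata of Abelian differentials are of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Costantini and M\"oller proved that the odd spin component of the projectivized stratum of Abelian differentials with a single zero is of general type for $g\geq 13$. We give a new proof in the same range. It works on an arbitrary smooth projective model, one prime divisor at a time, and bounds the order of a volume form by the growth of the periods. It needs no moduli space of multi-scale differentials, no tables of automorphisms and no computer.
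\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a partition $\mu$ of $2g-2$, the projectivized stratum $\bP\Omega\mathcal M_{g,n}(\mu)$ parameterizes smooth complex curves of genus $g$ with a canonical divisor whose multiplicities are the parts of $\mu$. This paper concerns the minimal stratum, which consists of the pointed curves $(X,z)$ with $K_X\sim(2g-2)z$. For $g\geq4$ it has three connected components, each smooth of dimension $2g-1$. One is hyperelliptic, and the other two are distinguished by the parity of $h^0(X,(g-1)z)$ (\cite{KZ}).

Like the moduli spaces of curves (\cite{HM}) and of abelian varieties (\cite{Tai}), the strata change their birational type as the genus grows. The odd component is uniruled for $g\leq9$ (\cite{Bar}, \cite{Bud}). The main theorem of Chen, Costantini and M\"oller settles all but three of the remaining genera.

\begin{theorem}[{\cite[Theorem~1.4]{CCM}}]\label{thm:main}
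For every $g\geq13$, the coarse moduli space $\bP\Omega\mathrm M_{g,1}(2g-2)^{\mathrm{odd}}$ is of general type.
\end{theorem}

The proof in \cite{CCM} takes place on the compactification by multi-scale differentials (\cite{BCGGM2}). It shows that the coarse space is projective, finds the ramification divisors, and tabulates the automorphisms of age less than one. From these tables it builds a boundary divisor that compensates for the non-canonical singularities. Three versions of that divisor are used, and for $13\leq g\leq43$ the final inequalities are checked by computer. The later treatment of the even component in \cite{BCM} rests on the same compensation divisor. Projectivity was reproved in \cite{CGHMS}, but we know of no other proof of Theorem~\ref{thm:main}.

We work instead on an arbitrary smooth projective model $Y$, so that there are no singularities to cross. Stable reduction attaches to each prime divisor of $Y$ a level graph with rational edge lengths (Section~\ref{sec:graphs}). The periods define a rational volume form on $Y$, and their growth bounds its order along the divisor. This bound contains a term, the \emph{age}, which records the eigenvalues of the monodromy (Sections~\ref{sec:age} and~\ref{sec:classes}). After a big class and an effective class have been subtracted from $K_Y$, the theorem comes down to an inequality
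\[
\lhor+\int f+\age\;\geq\;1 .
\]
Here $\lhor$ is the total length of the horizontal edges, and $f$ is an explicit function of the cuts of the graph between its levels.

Two observations make this inequality short to prove (Section~\ref{sec:final}). The first is that it suffices to follow one edge, namely an edge with the largest number $q$ of prongs. If $k$ is the degree of the base change needed for stable reduction, this edge spans an interval of length at least $q/k$. Apart from one easy case we have $f\geq2/q$, so the integral is at least $2/k$. The second is that an elementary argument with roots of unity gives $\age\geq1-2/k$. There is a single exception, with $k=6$, which the Lefschetz formula identifies. These observations take the place of Sections~2--5 of \cite{CCM} and of the computer search.

The choice of effective divisors is due to \cite{CCM}. As in that paper, we combine a divisor of Brill--Noether type with a generalized Weierstrass divisor that is corrected for the number of top level components. We derive the latter class afresh in Section~\ref{sec:W}, without plumbing. Our formula for $K_Y$ is a valuative form of the canonical class formula of \cite{CMZ}, and our age is modeled on that of Reid and Tai (\cite{Reid}, \cite{Tai}). Level graphs come from \cite{BCGGM1}.

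No result of \cite{CCM} is used. Beyond period coordinates and standard facts about stable curves, we quote the class of the Brill--Noether divisor from \cite{HM} and two statements about a general point of the stratum, due to Bud \cite{Bud} and Bullock \cite{Bul}. All three are also inputs to the original proof. The other theorems of \cite{CCM}, on the multi-scale compactification itself and on strata with several zeros, are not reproved here.

\section{From prime divisors to level graphs}\label{sec:graphs}

In this section we fix a model of the stratum and describe the degeneration along each of its prime divisors. Throughout, $g\geq13$ and divisors have rational coefficients. We write $\sim$ for $\bQ$-linear equivalence, and we call a class \emph{effective} if it contains an effective divisor.

\subsection{The model}

The periods of $\omega$ over a basis of $H_1(X,\bZ)$ are local coordinates on the unprojectivized minimal stratum (\cite{Vee}, \cite{KZ}). An automorphism of a general $(X,z)$ therefore preserves an open set of lines in $H^1(X,\bC)$, and so it acts by $\pm1$. Since $X$ is not hyperelliptic, it is the identity.

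Let $Y$ be a smooth projective variety that is birational to $\bP\Omega\mathrm M_{g,1}(2g-2)^{\mathrm{odd}}$ and whose map to $\overline{\mathrm M}_{g,1}$ is a morphism. We have to show that $K_Y$ is big. By the preceding paragraph, a dense open set $U\subset Y$ carries a universal family of smooth pointed curves $(X,z)$. After shrinking $U$ we fix on this family a relative differential $\omega$ with divisor $(2g-2)z$ on every fiber.

\subsection{Stable reduction along a divisor}\label{sec:stable}

Let $D\subset Y$ be any prime divisor. Near a general point of $D$ choose coordinates $(t,y)$ with $D=\{t=0\}$. Let $T$ be the monodromy around $D$ on the first homology of a nearby fiber $X$, so that $\int_\gamma\omega$ continues analytically to $\int_{T\gamma}\omega$. Let $k$ be the least positive integer for which $T^k$ is unipotent. A family of curves with unipotent monodromy has stable reduction (\cite[Theorem~2.4]{DM}, \cite[Exp.~IX, 3.5]{SGA}). Hence after the base change $t=s^k$ our family extends to a family of stable pointed curves.

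Let $X_0$ be the central fiber and $\Gamma$ its dual graph. For a vertex $v$, let $g_v$ be the geometric genus of the component $X_v$, and let $n_v$ be the number of branches of nodes on it. The deck transformation $s\mapsto e^{-2\pi\ii/k}s$ lifts to an automorphism $\tau$ of the stable family, which preserves $z$ and $\omega$. The surface $X$ is obtained from $X_0$ by replacing each node with an annulus. The monodromy is represented by a homeomorphism that permutes these annuli and agrees with $\tau$ outside them.

We define the \emph{length} $\ell_e\in\frac1k\bZ_{>0}$ of an edge $e$ by writing the equation of the node as $ww'=s^{k\ell_e}$. We define the \emph{depth} $h(v)\in\frac1k\bZ$ by letting $kh(v)$ be the order of $\omega$ along $X_v$, and we picture deeper vertices as lower. The divisor of $\omega$ near a node lies in $\{s=0\}$. So, after interchanging $w$ and $w'$ if necessary,
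\[
\omega=(\text{unit})\cdot s^{kh(v)}w^{p_e}\,\frac{dw}{w}
\]
with an integer $p_e\geq0$, the number of \emph{prongs}. Here $v$ is the end of $e$ on which $w$ is a coordinate, and the other end has depth $h(v)+p_e\ell_e$. The edge is \emph{horizontal} if $p_e=0$ and \emph{vertical} otherwise. Counting the zeros and poles of $s^{-kh(v)}\omega$ on $X_v$ gives
\begin{equation}\label{eq:balance}
2g_v-2+n_v=\sum_{e\text{ down from }v}p_e\;-\sum_{e\text{ up from }v}p_e\;+
\begin{cases}2g-2&\text{if }z\in X_v,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $z\notin X_v$, the left side is positive by stability, so some edge goes down from $v$. Thus every vertex is joined by a descending path to the vertex carrying $z$.

\subsection{Cuts}

Let $h^\top$ and $h^\bot$ be the least and the greatest depth, and put $H=h^\bot-h^\top$. A \emph{cut} is a real number $x\in(h^\top,h^\bot)$ that is not the depth of a vertex. It divides $X_0$ into an upper part, where $h<x$, and a lower part, where $h>x$. By the last paragraph the lower part is connected and contains $z$. At a cut we write
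\begin{itemize}
\item $g^\bot$ for the arithmetic genus of the lower part;
\item $v^\top$ for the number of connected components of the upper part;
\item $E$ for the number of edges crossing the cut;
\item $P=\sum p_e$ and $P_{-1}=\sum1/p_e$, the sums being over these edges.
\end{itemize}
Summing \eqref{eq:balance} over the lower part gives $2g^\bot-2+E=2g-2-P$, that is,
\begin{equation}\label{eq:cut}
\sum_{e\text{ crossing }x}(p_e+1)=2g-2g^\bot .
\end{equation}
Stability forces $E\geq2$ or $g^\bot\geq1$. Hence $p_e\leq2g-3$ for all edges.

An integral sign without limits means integration over the cuts $x$. An edge $e$ crosses an interval of length $p_e\ell_e$. If $\lhor$ denotes the total length of the horizontal edges, then
\begin{equation}\label{eq:integrals}
\sum_ep_e^2\ell_e=\int P,\qquad \sum_e\ell_e=\lhor+\int P_{-1}.
\end{equation}
All these data depend on $D$. Given a number $m=m(D)$ for each $D$, we write $[m]=\sum_Dm(D)\,D$. If $D$ meets $U$, then $\Gamma$ has no edges and $h=0$, so the sums that occur are finite.

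\section{The age of the monodromy}\label{sec:age}

In this section we fix $D$, define its age, and collect what can be said when the age is less than one.

For real $x$, let $F_x\subset H_1(X,\bQ)$ be the image of the homology of the subsurface that specializes to the components of depth at least $x$. Since $\tau$ preserves depths, this decreasing filtration is $T$-invariant. At a cut $x$ the subsurface is connected, has genus $g^\bot$, and has $E$ boundary circles. The kernel of the map on homology is spanned by the boundaries of the $v^\top$ complementary pieces and has rank $v^\top-1$. Let $R_x\subset F_x$ be the span of the boundary circles. Using \eqref{eq:cut} we get
\begin{equation}\label{eq:dims}
\dim R_x=E-v^\top,\qquad\dim F_x=2g^\bot+E-v^\top=2g-P-v^\top .
\end{equation}

Choose a basis $\gamma_1,\dots,\gamma_{2g}$ of $H_1(X,\bC)$ that consists of generalized eigenvectors of $T$ and is adapted to the filtration. Thus each $\gamma_i$ has a depth $h_i$, and $F_x\otimes\bC$ is spanned by the $\gamma_i$ with $h_i\geq x$. Write the eigenvalue of $\gamma_i$ as $e^{2\pi\ii a_i}$ with $h_i\leq a_i<h_i+1$, and define
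\[
\age=\sum_{i=1}^{2g}(a_i-h_i).
\]
Each summand is a non-negative multiple of $1/k$. By \eqref{eq:dims},
\begin{equation}\label{eq:suma}
\sum_{i=1}^{2g}a_i=2gh^\top+\int(2g-P-v^\top)+\age .
\end{equation}

\begin{prop}\label{prop:age}
Suppose that $\age<1$, and count eigenvalues with multiplicity.
\begin{itemize}
\item[(i)] Either $\age\geq1-2/k$, or else $k=6$, $\age\geq1/3$, and $T$ has exactly two non-real eigenvalues.
\item[(ii)] If $E-v^\top\geq6$ at some cut, then $H+\age\geq1$.
\item[(iii)] If $\Gamma$ has no vertical edge, then $\age=0$. If in addition it has a horizontal edge, then $\lhor\geq1$.
\end{itemize}
\end{prop}

The exception in (i) is described by the next lemma.

\begin{lemma}\label{le:six}
Suppose that $k=6$ and that $T$ has exactly two non-real eigenvalues. Then there is a vertex $v$ with $g_v=1$ and $n_v\leq3$ such that every edge of length $1/6$ is adjacent to $v$.
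\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:age}]
(i) The graded piece of the filtration at a depth $h$ is defined over $\bQ$, so its eigenvalues are permuted by the Galois group. Group the non-real ones into complex conjugate pairs. A pair with indices $i,j$ contributes $c=a_i+a_j-2h\in[0,1)$ to the age. As $a_i+a_j\in\bZ$, the number $c$ is the same for all pairs in this piece. The exponents of all these pairs lie in the interval $[h,h+c]$, whose midpoint is in $\frac12\bZ$.

Suppose that an eigenvalue $\zeta$ in this piece has degree greater than two over $\bQ$. Then there are at least two pairs, so $c<1/2$, and the real parts of all conjugates of $\zeta$ are non-zero and of one sign. For the appropriate sign, the algebraic integer $\pm(\zeta+\bar\zeta)-1$ has all its conjugates in $(-1,1)$. It is therefore zero, which contradicts the assumption on the degree.

Thus all eigenvalues have order $1$, $2$, $3$, $4$ or $6$, and $k$ is the least common multiple of these orders. A pair contributes at least $|a_i-a_j|$. This is at least $1/3$ for the orders $3$ and $6$, and at least $1/2$ for the order $4$. Hence for $k=3,4,12$ the age is at least $1/3$, $1/2$, $5/6$ respectively. For $k=6$ it is at least $1/3$, and at least $2/3$ if there are two pairs. For $k\leq2$ there is nothing to prove. This shows (i).

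We record two consequences. First, $T$ has at most four non-real eigenvalues. Second,
\begin{equation}\label{eq:five}
a_i\neq h_i\quad\text{for at most five indices }i.
\end{equation}
For $k\leq6$ this holds because each such index contributes at least $1/6$. For $k=12$, four indices already contribute at least $10/12$, which leaves room for only one more.

(ii) Suppose that $H+\age<1$. Then all $a_i$ lie in $[h^\top,h^\top+1)$, so equal eigenvalues have equal exponents. At the given cut $x$, the intersection form vanishes on $R_x\times F_x$. Hence the dual of $R_x$ is a quotient of $H_1(X,\bQ)/F_x$. The space $R_x$ is rational and $T$-invariant, so it has the same eigenvalues as its dual. Therefore at least $\dim R_x\geq6$ indices $i$ with $h_i<x$ share their eigenvalue with an index $j$ that has $h_j>x$. For each of them $a_i=a_j\geq h_j>h_i$, contrary to \eqref{eq:five}.

(iii) Here $\Gamma$ has a single vertex, of some depth $h$. By \eqref{eq:five} the eigenvalue $e^{2\pi\ii h}$ has multiplicity at least $2g-5$. So it is real, and $2h\in\bZ$. Since $\det T=1$, the age $\sum a_i-2gh$ is an integer, hence zero. Thus one of $\pm T$ is unipotent and $k\leq2$. If there are at least two edges, then $\lhor\geq2/k\geq1$. If there is one edge $e$, it is a loop, and its vanishing cycle $\gamma$ is a primitive class. By the Picard--Lefschetz formula, the unique unipotent $k$-th root of $T^k$ is $1\pm\ell_e\langle\,\cdot\,,\gamma\rangle\gamma$. This root equals $T$ or $-T$ and so preserves $H_1(X,\bZ)$. Hence $\ell_e$ is an integer.
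\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:six}]
Put $\sigma=\tau^2$, an automorphism of order three. Let $X_0^\circ$ be the smooth locus of $X_0$, and let $G\subset X_0^\circ$ be the set of points not fixed by $\sigma$. We compute the Lefschetz number of the square of the monodromy in two ways, as in \cite{AC}. The trace of $T^2$ is $2g-3$, so this number is $5-2g$. On the other hand, $\sigma$ has odd order and cannot interchange the two branches of a node. The annuli therefore contribute zero, and the number is $\chi(X_0^\circ\setminus G)=2-2g-\chi(G)$. Hence $\chi(G)=-3$ and $\chi(G/\sigma)=-1$.

Since $X_0$ is stable and $z\notin G$, every component of $G$ has negative Euler characteristic. So $G/\sigma$ is connected, and it is a torus with one puncture or a sphere with three. A puncture over which $G\to G/\sigma$ is unbranched is a free orbit of branches of nodes. The opposite branches form a different free orbit, so such punctures come in pairs. A cyclic cover cannot have exactly one branch point. It follows that $G/\sigma$ is a sphere with three punctures, all of them branched.

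Thus $G$ is a surface of genus one with three punctures. It lies in one component $X_v$, which has $g_v=1$ and $n_v\leq3$, and $\sigma$ is the identity on all other components. At a node of length $1/6$ the family over the $s$-disc is the smooth surface $ww'=s$. If $\sigma$ were the identity on both branches, it would act trivially on the tangent plane and hence near the node. This is impossible because $\sigma^*s\neq s$.
\end{proof}

\section{Tautological classes and the canonical class}\label{sec:classes}

In this section we express $K_Y$ through classes pulled back from $\overline{\mathcal M}_{g,1}$, and we recall the divisors of Brill--Noether type. We write $\lambda$, $\psi$ and $\delta$ for the pullbacks to $Y$ of the Hodge class, the cotangent class and the total boundary class. We put $\kappa=12\lambda-\delta$ and $\xi=[h^\top]$. The class $\kappa$ comes from an ample class on $\overline{\mathrm M}_g$ (\cite[Chapter~XIV]{ACG}). The map $Y\to\overline{\mathrm M}_g$ is generically finite because $z$ is a Weierstrass point, so $\kappa$ is big on $Y$.

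The following relations are the analogues on $Y$ of those in \cite[Section~6]{CCM}.

\begin{prop}\label{prop:rel}
We have
\[
\delta\sim\Big[\lhor+\int P_{-1}\Big],\qquad
\xi\sim(2g-1)\psi-[H],\qquad
\kappa\sim4g(g-1)\psi-\Big[\int P\Big].
\]
In particular, $\psi$ is effective.
\end{prop}

\begin{prop}\label{prop:can}
There are numbers $\ve=\ve(D)$, almost all zero, such that
\[
K_Y\sim\kappa+2g\psi+\Big[\ve-\int v^\top\Big]\qquad\text{and}\qquad\ve\geq\age-1 .
\]
Moreover, $\ve\geq0$ if $\Gamma$ has no edges and $\age=0$.
\end{prop}

\subsection{A semistable family}\label{sec:S}

Take a rational function on $Y$ with a simple zero along each prime divisor outside $U$, and adjoin a root of it of sufficiently divisible order. Normalization gives a finite cover $S\to Y$ whose ramification index $n$ over each such divisor is divisible by $2k$. Linear equivalence and effectivity of classes on $Y$ can be tested on $S$, and there outside codimension two. So we may assume that $S$ is smooth, and that our family extends to a semistable family $\pi\colon\cX\to S$ with smooth total space and marked section $Z$. We keep the same names for classes pulled back to $S$.

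In the fiber over a prime divisor above $D$, an edge $e$ is replaced by a chain of $n\ell_e$ nodes. The divisor of $\omega$ gives
\begin{equation}\label{eq:divomega}
\omega_\pi=\cO_\cX\big((2g-2)Z+\pi^*\xi+V\big).
\end{equation}
Here $V$ is effective and vertical, and it contains no whole fiber. Its multiplicity on $X_v$ is the even number $n(h(v)-h^\top)$, and the multiplicity jumps by $p_e$ at each node of the chain for $e$. For any vertical divisor $V'$, the coefficient of a prime divisor in $\pi_*(V'^2)$ is minus the sum of the squares of the jumps of $V'$ at the nodes above it.

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
The first relation counts nodes, using \eqref{eq:integrals}. Restricting \eqref{eq:divomega} to $Z$ gives $\psi\sim-(2g-2)\psi+\xi+[H]$, which is the second. We can now write $c_1(\omega_\pi)\sim(2g-2)Z+(2g-1)\pi^*\psi+V'$, where $V'=V-\pi^*[H]$ is disjoint from $Z$. Mumford's formula $\kappa\sim\pi_*(c_1(\omega_\pi)^2)$ then gives
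\[
\kappa\sim\big(2(2g-2)(2g-1)-(2g-2)^2\big)\psi-\Big[\sum_ep_e^2\ell_e\Big],
\]
which is the third.
\end{proof}

\subsection{The volume form}

Let $\mathbf u$ be the vector of periods of $\omega$ over a symplectic basis. In local coordinates $y_1,\dots,y_{2g-1}$ on $U$ put
\[
\nu=\det\Big(\mathbf u,\frac{\partial\mathbf u}{\partial y_1},\dots,\frac{\partial\mathbf u}{\partial y_{2g-1}}\Big)\,dy_1\wedge\dots\wedge dy_{2g-1}.
\]
This form depends neither on the basis nor on the coordinates. It is algebraic, because the Gauss--Manin connection and the cup product are. It is non-zero, because the periods are local coordinates. Thus $K_Y\sim[\ord_D\nu]$. Multiplying $\mathbf u$ by a function multiplies $\nu$ by the $2g$-th power of that function.

\begin{proof}[Proof of Proposition~\ref{prop:can}]
Fix $D$. We use the classical expansion of periods at a regular singularity (\cite{Del}), with all estimates taken for bounded $\arg t$. The form $t^{-h_i}\omega$ is a holomorphic section of the relative dualizing sheaf along the components of depth at least $h_i$ and at the nodes between them. Hence the periods of $\omega$ over $F_{h_i}$ are $O(|t|^{h_i}\,|\log t|)$.

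On the generalized eigenspace of $F_{h_i}\otimes\bC$ that contains $\gamma_i$, write $T=e^{2\pi\ii(a_i+N)}$ with $N$ nilpotent. For $\gamma$ in this space, the function
\[
\varphi_\gamma=t^{-a_i}\int_{\exp(-N\log t)\gamma}\omega
\]
is single-valued. It is $o(|t|^{-1})$ because $a_i<h_i+1$, so it is holomorphic across $D$. Therefore
\begin{equation}\label{eq:periods}
\int_{\gamma_i}\omega=t^{a_i}\sum_j\frac{(\log t)^j}{j!}\,\varphi_{N^j\gamma_i}(t,y).
\end{equation}
The operators $t\,\partial/\partial t$ and $\partial/\partial y$ preserve functions of this shape. Up to a constant factor we may compute $\nu$ in the basis $\gamma_i$. The coefficient of $\frac{dt}{t}\wedge dy$ in $\nu$ is then $t^{\sum a_i}$ times a polynomial in $\log t$ with holomorphic coefficients. Hence $\ord_D\nu\geq\sum a_i-1$. Define
\[
\ve=\ord_D\nu-2gh^\top-\int(2g-P-v^\top).
\]
Then $\ve\geq\age-1$ by \eqref{eq:suma}. Proposition~\ref{prop:rel} gives $2g\xi+[\int(2g-P)]\sim\kappa+2g\psi$, and the formula for $K_Y$ follows.

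Finally, suppose that $\Gamma$ has no edges and $\age=0$. Then $T$ has finite order, so no logarithms occur in \eqref{eq:periods}, and all $a_i$ equal $h^\top$. Thus $t^{-h^\top}\mathbf u$ is holomorphic in $(t,y)$. So is $t^{-2gh^\top}\nu$, which means that $\ve\geq0$.
\end{proof}

\subsection{Brill--Noether divisors}

We quote two results. By \cite{HM}, for odd $g$ the closure in $\overline{\mathcal M}_g$ of the locus of curves with a pencil of degree $(g+1)/2$ is a divisor whose class is a positive multiple of
\begin{equation}\label{eq:HM}
(g+3)\lambda-\frac{g+1}6\,\delta_0-\sum_{1\leq i\leq g/2}i(g-i)\,\delta_i .
\end{equation}
By \cite[Theorem~1.1 and Proposition~3.1]{Bud}, a general $(X,z)$ in the odd component has the maximal gonality $\lfloor(g+3)/2\rfloor$, and for even $g$ no pencil of degree $g/2+1$ on $X$ contains a divisor $\geq2z$.

\begin{lemma}\label{le:BN}
For $g=13$ the class $\kappa-\frac{36}7\lambda$ is effective on $Y$. For $g\geq14$ the class $\kappa-\frac{21}4(\lambda-\psi)$ is effective on $Y$.
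\end{lemma}

\begin{proof}
For odd $g$, the image of $Y$ is not contained in the divisor \eqref{eq:HM}, and $i(g-i)\geq(g+1)/6$. Hence the class
\[
\frac{6(g+3)}{g+1}\lambda-\delta=\kappa-\Big(6-\frac{12}{g+1}\Big)\lambda
\]
is effective. This settles $g=13$.

For even $g$, map $\overline{\mathcal M}_{g,1}$ to $\overline{\mathcal M}_{g+1}$ by attaching a fixed elliptic curve at $z$. If the image of $(X,z)$ lies in the Brill--Noether divisor, it carries a limit pencil of degree $g/2+1$ (\cite{EH}). The elliptic aspect has a base point of order at most $g/2-1$ at the node, so the aspect on $X$ contains a divisor $\geq2z$. Thus a general $(X,z)$ does not lie in the pulled back divisor. (This is the pointed divisor of \cite{Far}, which \cite{CCM} uses for $g=14$.) The new node contributes $-\psi$ to the pullback of $\delta_1$. So $(g+4)\lambda+g\psi-\frac{g+2}6\delta$ is effective on $Y$, and this class is a positive multiple of
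\[
\kappa-\Big(6-\frac{12}{g+2}\Big)(\lambda-\psi).
\]
As $\psi$ is effective, we obtain for every $g\geq14$ an effective class $\kappa-r(\lambda-\psi)$ with $r\geq21/4$. A convex combination with $\kappa$ gives the claim.
\end{proof}

\section{The Weierstrass divisor}\label{sec:W}

By \cite[Theorem~2.1]{Bul}, a general point of the odd component has the gap sequence $1,2,\dots,g-1,2g-1$. In particular $h^0(X,(g-1)z)=1$. In this section we compute the class of the locus where this dimension jumps. The result is the counterpart on $Y$ of \cite[Corollary~7.7]{CCM}. We obtain it from the torsion of a first direct image.

\begin{prop}\label{prop:W}
The following class is effective:
\[
W=\xi+\frac12\lambda-\Big[\frac18\lhor+\frac12\int(v^\top-1)\Big].
\]
\end{prop}

\begin{proof}
On the family of Section~\ref{sec:S} put $\cL=\cO_\cX((g-1)Z+\lfloor V/2\rfloor)$. By \eqref{eq:divomega},
\[
\omega_\pi\otimes\cL^{-1}=\cO_\cX\big(\pi^*\xi+(g-1)Z+\lceil V/2\rceil\big).
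\]
Both bundles have direct images of rank one. Since $V$ is effective and contains no whole fiber, these direct images are $\cO_S$ and $\cO_S(\xi)$. By duality, $R^1\pi_*\cL$ modulo torsion is $\cO_S(-\xi)$ in codimension one. Let $W'$ be the effective divisor on $S$ whose coefficients are the lengths of the torsion. Grothendieck--Riemann--Roch gives
\[
\xi-W'\sim\lambda-\tfrac12\,\pi_*\big(c_1(\cL)\cdot c_1(\omega_\pi\otimes\cL^{-1})\big).
\]
The two factors are $\frac12c_1(\omega_\pi)\mp(\frac12\pi^*\xi+\{V/2\})$. The fractional part $\{V/2\}$ jumps by $\pm\frac12$ at the nodes with odd $p_e$ and does not jump at the others. So the pushforward equals $\frac14\kappa+\frac14[\sum_{p_e\text{ odd}}\ell_e]$. Using $\kappa=12\lambda-\delta$ we find
\[
W'\sim\xi+\frac12\lambda-\frac18\Big[\sum_{p_e\text{ even}}\ell_e\Big].
\]
The last sum is at least $\lhor$. It remains to show that a prime divisor above $D$, with ramification index $n$, has coefficient at least $\frac n2\int(v^\top-1)$ in $W'$.

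We work over the strict henselization of the local ring of this divisor, with uniformizer $\varpi$. Put $m=nH/2$. For $1\leq j\leq m$, let $C_j$ be the union of the components of the special fiber on which $V$ has multiplicity less than $2j$. Let $c_j$ be its number of connected components. The multiplicities at the vertices of $\Gamma$ are even, so $c_j$ is the value of $v^\top$ at the cuts with $2j-2<n(x-h^\top)<2j$. Hence
\[
\sum_{j=1}^m(c_j-1)=\frac n2\int(v^\top-1).
\]

Let $\mathbf 1$ be the canonical section of $\cL$. It is divisible by $\varpi^j$ outside $C_j$. So for each connected component $\Sigma$ of $C_j$ there is a section $\mathbf 1_{j,\Sigma}$ of $\cL/\varpi^m\cL$ that equals $\varpi^{m-j}\mathbf 1$ near $\Sigma$ and vanishes outside $\Sigma$. At a generic point of $\Sigma$ this section is non-zero, while all other sections $\mathbf 1_{i,\Sigma'}$ with $i\leq j$ vanish there to higher order. Filtering by $j$, we conclude that $H^0(\cL/\varpi^m\cL)$ has length at least $\sum c_j$. The first term of the exact sequence
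\[
0\to H^0(\cL)/\varpi^m\to H^0(\cL/\varpi^m\cL)\to H^1(\cL)_{\mathrm{tors}}
\]
has length $m$. So the torsion has length at least $\sum(c_j-1)$, as required.
\end{proof}

\section{Verifying general type}\label{sec:final}

In this section we write $K_Y$ as the sum of a big class and an effective class. We use the constants
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}
\hline
 & A & \beta & \rho=\frac{A+1}2-12\beta & \theta\\
\hline
g=13 & 9 & \frac14 & 2 & \frac13\\
\hline
g\geq14 & 8 & \frac1{g-6} & \frac92-12\beta & \frac{7+\rho}{2g-2}\\
\hline
\end{array}
\qquad\text{and}\qquad\alpha=\frac{A+\theta}{2g}.
\]
We have $\theta\leq2/5$ in all cases. Indeed, $\theta=5/13$ for $g=14$, $\theta=61/168$ for $g=15$, and $\theta<23/60$ for $g\geq16$. We also have $\rho>0$, $\beta<\alpha$ and $\frac{A+1}8-\beta\geq1$. For a cut and for a prime divisor, respectively, we define
\[
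f=A-\alpha P-\beta P_{-1}+\frac{A-1}2(v^\top-1),\qquad
\Phi=\Big(\frac{A+1}8-\beta\Big)\lhor+\int f .
\]

\begin{prop}\label{prop:decomp}
There is a big class $B$ with $K_Y\sim B+(A+1)W+[\ve+\Phi]$.
\end{prop}

\begin{prop}\label{prop:pos}
Every prime divisor of $Y$ satisfies $\ve+\Phi\geq0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By these two propositions and Proposition~\ref{prop:W}, the class $K_Y-B$ is effective. Hence $K_Y$ is big.
\end{proof}

\subsection{The big class}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
By Propositions~\ref{prop:rel} and~\ref{prop:can}, the class $K_Y-(A+1)W$ is equivalent to
\begin{multline*}
\kappa-\frac{A+1}2\lambda-\big((2g-1)A-1\big)\psi\\
+\Big[\ve+\frac{A+1}8\lhor+\int\Big(A+\frac{A-1}2(v^\top-1)\Big)\Big].
\end{multline*}
We add the class
\[
\alpha\Big(4g(g-1)\psi-\kappa-\Big[\int P\Big]\Big)+\beta\Big(12\lambda-\kappa-\Big[\lhor+\int P_{-1}\Big]\Big),
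\]
which is trivial by Proposition~\ref{prop:rel}. The result is $B+[\ve+\Phi]$ with
\[
B=(1-\alpha-\beta)\kappa-\rho\lambda+\big((2g-2)\theta-A+1\big)\psi .
\]
For $g=13$ this is
\[
B=\frac{61}{156}\kappa-2\lambda=\frac1{468}\kappa+\frac7{18}\Big(\kappa-\frac{36}7\lambda\Big),
\]
and for $g\geq14$ it is
\[
B=\frac{1+9\beta-7\alpha}7\,\kappa+\frac{4\rho}{21}\Big(\kappa-\frac{21}4(\lambda-\psi)\Big).
\]
In the second case the bound $\theta\leq2/5$ gives
\[
1+9\beta-7\alpha\geq\frac{g+3}{g-6}-\frac{147}{5g}=\frac{5g^2-132g+882}{5g(g-6)}>0,
\]
since the numerator has negative discriminant. As $\kappa$ is big, Lemma~\ref{le:BN} shows that $B$ is big.
\end{proof}

\subsection{Estimates at a single cut}

\begin{lemma}\label{le:num}
Fix a cut, and let $q$ be an integer with $p_e\leq q$ for all edges crossing it.
\begin{itemize}
\item[(i)] If $q\leq3$, then $f\geq1$. If in addition $E-v^\top\leq5$, then $f\geq4/q$.
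\item[(ii)] If $4\leq q\leq7$, then $f\geq4/q$.
\item[(iii)] If $q\geq8$, then $f\geq2/q$. If in addition $g^\bot\geq1$, then $f\geq4/(q-3)$.
\end{itemize}
\end{lemma}

\begin{proof}
An edge with $p$ prongs subtracts $\alpha p+\beta/p$ from $f$. Put
\[
c(q)=\frac{\alpha q+\beta/q}{q+1},\qquad\bar c(q)=\max\{c(1),c(q)\}.
\]
By convexity, $\alpha p+\beta/p\leq(p+1)\bar c(q)$ for $1\leq p\leq q$. So \eqref{eq:cut} gives
\begin{equation}\label{eq:basic}
f\geq A-2(g-g^\bot)\,\bar c(q).
\end{equation}
In both rows of the table $A-2g\beta/q\geq8-7/(2q)$ for $q\geq3$. We compute
\begin{align}
A-2g\,c(1)&=\frac{A-\theta}2-g\beta>1,\label{eq:one}\\
A-2g\,c(q)&=\frac{A-\theta q-2g\beta/q}{q+1}\geq\frac{8-\theta q-7/(2q)}{q+1}\qquad(q\geq3).\label{eq:q}
\end{align}
We will also use the positive number $\eta=A-(2g-2)\alpha$. It equals $5/13$ for $g=13$ and $(\frac92+12\beta)/(2g)$ for $g\geq14$.

(ii) The right side of \eqref{eq:q} is at least $4/q$ when $\theta q+15/(2q)\leq4$. Since $\theta\leq2/5$, this holds at $q=4$ and $q=7$, and by convexity in between. Now apply \eqref{eq:basic} and \eqref{eq:one}.

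(i) The case $q=4$ shows that $f\geq1$ and that $\bar c(4)\leq(A-1)/(2g)$. So each edge subtracts at most $(q+1)(A-1)/26$, which is less than the coefficient of $v^\top-1$ in $f$. If $E\leq6+(v^\top-1)$, it follows that
\[
f\geq A-\frac{6(q+1)}{26}(A-1)\geq1+\frac{7(10-3q)}{13}\geq\frac4q\qquad(q=1,2,3).
\]

(iii) The second claim follows from \eqref{eq:basic}, \eqref{eq:one} and
\[
A-(2g-2)\,c(q)=\frac{A+\eta q-(2g-2)\beta/q}{q+1}\geq\frac{15}{2(q+1)}\geq\frac4{q-3}\qquad(q\geq8).
\]

For the first claim, assume first that $8\leq q\leq g-1$. The right side of \eqref{eq:q} is at least $2/q$ when $\theta q+11/(2q)\leq6$. By convexity it suffices to check the endpoints, and $q=8$ is clear. At $q=g-1$ the expression equals $4+\frac{11}{24}$ for $g=13$, and $\frac{23}4-\frac6{g-6}+\frac{11}{2(g-1)}<6$ for $g\geq14$.

In the remaining case we may assume that $q$ is attained by an edge of the cut and that $g-1\leq q\leq2g-3$. Put $q'=2g-2-q$. By \eqref{eq:cut} the other edges satisfy $\sum(p_e+1)\leq q'+1$, so
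\[
qf\geq q\big(A-\alpha q-\beta/q-(q'+1)\bar c(q')\big).
\]
The right side is the minimum of the two functions
\[
q\Big(A-\alpha q-\frac{\alpha+\beta}2(2g-1-q)\Big)-\beta
\qquad\text{and}\qquad
\eta q-\beta-\frac{\beta q}{2g-2-q}.
\]
Both are concave in $q$, the first because $\beta<\alpha$. So again it suffices to check the endpoints. At $q=g-1$ the minimum is at least $(g-1)(A-2g\,\bar c(g-1))$, which is at least $2$ by the previous case. At $q=2g-3$ it equals $(2g-3)\eta-(2g-2)\beta$. This is $37/13$ for $g=13$, and for $g\geq14$ it is
\[
\frac92-\frac{27}{4g}-\frac{2g-14+18/g}{g-6}\geq\frac92-\frac{27}{56}-2>2.\qedhere
\]
\end{proof}

\subsection{The proof of positivity}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
We have $\Phi\geq\lhor+\int f$, and $f>0$ by Lemma~\ref{le:num}. Since $\ve\geq\age-1$, we are done whenever $\Phi+\age\geq1$. In particular we may assume that $\age<1$, so that Proposition~\ref{prop:age} applies.

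Suppose that $\Gamma$ has no vertical edge. By Proposition~\ref{prop:age}~(iii), either $\Phi\geq\lhor\geq1$, or $\Gamma$ has no edges and $\age=0$. In the latter case $\ve\geq0$ by Proposition~\ref{prop:can}.

Otherwise let $e$ be an edge of $\Gamma$ with the largest number of prongs, and put $q=p_e\geq1$. Lemma~\ref{le:num} applies with this $q$ at every cut, and $e$ crosses an interval of length $q\ell_e\geq q/k$.

\smallskip
\emph{Case $q\leq7$.} If $f\geq4/q$ at all cuts, then $\Phi\geq4/k$, while $\age\geq1-4/k$ by Proposition~\ref{prop:age}~(i). If not, Lemma~\ref{le:num} shows that $q\leq3$, that $f\geq1$ at all cuts, and that $E-v^\top\geq6$ at some cut. Then $\Phi+\age\geq H+\age\geq1$ by Proposition~\ref{prop:age}~(ii).

\smallskip
\emph{Case $q\geq8$.} The cuts crossed by $e$ contribute at least $2\ell_e\geq2/k$ to $\Phi$. By Proposition~\ref{prop:age}~(i) this suffices unless $k=6$, $\ell_e=1/6$, and $T$ has exactly two non-real eigenvalues. In that situation $\age\geq1/3$, and we need $\Phi\geq2/3$.

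By Lemma~\ref{le:six}, one end of $e$ is a vertex $v$ with $g_v=1$ and $n_v\leq3$. Every cut above $v$ has $g^\bot\geq1$, and hence $f\geq4/(q-3)$. If $v$ is the lower end of $e$, then $\Phi\geq\frac q6\cdot\frac4{q-3}>\frac23$. If $v$ is the upper end, then $z\notin X_v$. At most two edges go up from $v$, and by \eqref{eq:balance} they have at least $q-3$ prongs in total. One of them therefore crosses an interval of length at least $(q-3)/12$. This interval lies above $v$, while the interval crossed by $e$ lies below $v$. Hence
\[
\Phi\geq\frac q6\cdot\frac2q+\frac{q-3}{12}\cdot\frac4{q-3}=\frac23.\qedhere
\]
\end{proof}

\begin{rem}
There is little room in genus $13$. A cut with thirteen edges of one prong each and $v^\top=1$ has $f=13/12$. In the notation of \cite[Section~8]{CCM}, our coefficient $10$ of $W$ corresponds to $y=51/65$. This lies in the interval $[0.78,0.79]$ that was found there by computer.
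\end{rem}

\begin{thebibliography}{BCGGM2}

\bibitem[AC]{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975).

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[Bar]{Bar} I.~Barros, \emph{Uniruledness of strata of holomorphic differentials in small genus}, Adv. Math. 333 (2018).

\bibitem[BCGGM1]{BCGGM1} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).

\bibitem[BCGGM2]{BCGGM2} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[BCM]{BCM} A.~Bud, D.~Chen and M.~M\"oller, \emph{The Kodaira dimension of even spin strata of Abelian differentials}, arXiv:2410.18719.

\bibitem[Bud]{Bud} A.~Bud, \emph{Maximal gonality on strata of differentials and uniruledness of strata in low genus}, Bull. Lond. Math. Soc. 53 (2021); arXiv:2008.02183.

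\bibitem[Bul]{Bul} E.~M.~Bullock, \emph{Subcanonical points on algebraic curves}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1002.2984.

\bibitem[CCM]{CCM} D.~Chen, M.~Costantini and M.~M\"oller, \emph{On the Kodaira dimension of moduli spaces of Abelian differentials}, Camb. J. Math. 12 (2024); arXiv:2204.11943. Numbering follows the arXiv version.

\bibitem[CGHMS]{CGHMS} D.~Chen, S.~Grushevsky, D.~Holmes, M.~M\"oller and J.~Schmitt, \emph{A tale of two moduli spaces: logarithmic and multi-scale differentials}, arXiv:2212.04704.

\bibitem[CMZ]{CMZ} M.~Costantini, M.~M\"oller and J.~Zachhuber, \emph{The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi 10 (2022).

\bibitem[Del]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

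\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986).

\bibitem[Far]{Far} G.~Farkas, \emph{Koszul divisors on moduli spaces of curves}, Amer. J. Math. 131 (2009).

\bibitem[HM]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

\bibitem[Rei]{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987.

\bibitem[SGA7]{SGA} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Tai]{Tai} Y.-S.~Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. 68 (1982).

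\bibitem[Vee]{Vee} W.~A.~Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. 55 (1990).

\end{thebibliography}

\end{document}
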